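\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,bm}

\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand{\dd}{\text{d}}
\newcommand{\al}{\alpha}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sh}{\widehat{\boldsymbol{\sigma}}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Tex}{T_\text{ex}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact mass transport and a segregation instability in multicomponent granular suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multicomponent granular suspension is described by the inelastic Enskog equation with a viscous drag and a Langevin force. Its diffusion coefficients at finite concentration are known in the leading Sonine approximation, and on that basis its homogeneous steady state has been reported to be always stable at long wavelengths. Here, long-wavelength mass transport is obtained with no Maxwellian or Sonine approximation. For any number of components it is governed by a cross-diffusion matrix, which at strong drag is given by a geometrically convergent expansion for arbitrary masses and inelasticities. For a binary suspension with a large size ratio, the collective diffusion coefficient of the large grains, in units of its free value, tends to $\Pi-\Lambda n_2/n_1$. Here $n_2/n_1$ is the number of small grains per large grain and $\Pi\geq1$. The leading Sonine approximation gives $\Lambda\leq0$. We prove that the exact $\Lambda$ is positive for every coefficient of restitution $\al<1$ at low density and strong drag, and for every volume fraction when the large grains are heavy, the drag is weak, and $\al$ is close to 1. The homogeneous steady state is then linearly unstable if the small grains are numerous enough. The large grains cool the small ones and are driven by thermal diffusion toward the regions that they have cooled.
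\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Grains suspended in a gas lose energy in their mutual collisions and exchange energy with the gas. A widely used description replaces the gas by a drag force and a white noise, and treats the collisions with the Enskog equation \cite{KH01,GTSH12}. Since real suspensions contain grains of several sizes, a basic question for this description is how the components diffuse, and in particular whether a uniform mixture remains mixed.

The Navier--Stokes transport coefficients of such models were obtained for dilute binary mixtures in Refs.\ \cite{KG13,KG18} and for a dense monodisperse suspension in Ref.\ \cite{GG19}. G\'omez Gonz\'alez, Khalil, and Garz\'o \cite{GKG20} extended the theory to dense binary suspensions. They evaluated the diffusion coefficients and the viscosities by replacing the reference distributions by Maxwellians and keeping the leading Sonine polynomial. G\'omez Gonz\'alez and Garz\'o \cite{GG22} later added the heat flux, with the diffusion coefficients kept at that order. From a partly numerical analysis they concluded that the homogeneous steady state (HSS) is always stable against long-wavelength perturbations, in agreement with Refs.\ \cite{KG18,GG19}. The second Sonine approximation has been worked out in the tracer limit \cite{GG23}, where the tracer does not act back on the other component and the HSS is again stable. Stability has also been found recently in a confined version of the model \cite{GGG26}. Results free of truncation are available for the heated one-component Boltzmann equation near the elastic limit \cite{MM09,R13,T16}.

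The aim of this paper is to determine the mass transport of the model of Ref.\ \cite{GKG20} without truncation. Because the gas absorbs momentum and energy, only the partial densities are conserved, and the transport that survives at long wavelengths is described by one cross-diffusion matrix. We derive this matrix for any number of components and evaluate it for binary mixtures with a large size ratio. The outcome differs qualitatively from the leading Sonine result: one eigenvalue can be negative. The stability found in Ref.\ \cite{GG22} is therefore not a general property of the Enskog equation. It fails for the drag law and pair correlation functions used in Refs.\ \cite{GKG20,GG22}, even for spheres of equal mass density with a common coefficient of restitution.

The physical ingredients of the instability are known. Thermal diffusion in a Lorentz gas is classical \cite{CC70}. Temperature gradients created by inelasticity are known to segregate granular mixtures \cite{SGNT06}, and Golestanian \cite{G12} showed that colloids drifting in the temperature field that they generate can collapse. The expansion of the spectrum at small wave number follows the idea of Ellis and Pinsky \cite{EP75}. What is new here is the proof that this feedback destabilizes the HSS of the suspension, together with its exact threshold. The main tool is a bound on the collision operator that is uniform in the masses and in the inelasticity.

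The paper is organized as follows. Section \ref{sec2} introduces the model and Sec.\ \ref{sec3} constructs the HSS. The diffusion matrix is derived in Sec.\ \ref{sec4}, and its limit for disparate sizes in Sec.\ \ref{sec5}. Section \ref{sec6} compares the leading Sonine approximation with the exact result, and Sec.\ \ref{sec7} exhibits unstable suspensions. Section \ref{sec8} discusses the scope of the results. The longer proofs are given in three Appendices.

\section{Enskog equation for a polydisperse suspension}
\label{sec2}

\subsection{Suspension model}

Consider $s$ species of smooth hard spheres in $d\geq2$ dimensions, with masses $m_i$, diameters $\sigma_i$, and coefficients of restitution $0<\al_{ij}=\al_{ji}\leq1$. Let $\sigma_{ij}=(\sigma_i+\sigma_j)/2$ and $\mu_{ij}=m_i/(m_i+m_j)$, and let $\Omega_d=2\pi^{d/2}/\Gamma(d/2)$ be the total solid angle. For a gas at rest at temperature $\Tex$ and no gravity, the model of Ref.\ \cite{GKG20} is
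\beq
\label{enskog}
\partial_tf_i+\mathbf{v}\cdot\nabla f_i-\gamma_i\frac{\partial}{\partial\mathbf{v}}\cdot
\Big(\mathbf{v}+\frac{\Tex}{m_i}\frac{\partial}{\partial\mathbf{v}}\Big)f_i=\sum_{j=1}^sJ_{ij}.
\eeq
The collision operator acts on a test function $h$ according to
\beq
\int\dd\mathbf{v}_1\,hJ_{ij}=\sigma_{ij}^{d-1}\int\dd\mathbf{v}_1\,\dd\mathbf{v}_2\,\dd\sh\,\Theta(v_\sigma)v_\sigma\,
\chi_{ij}(\mathbf{r},\mathbf{r}')f_i(\mathbf{r},\mathbf{v}_1)f_j(\mathbf{r}',\mathbf{v}_2)
\big[h(\mathbf{v}_1')-h(\mathbf{v}_1)\big],
\eeq
where $\mathbf{r}'=\mathbf{r}+\sigma_{ij}\sh$, $v_\sigma=\sh\cdot(\mathbf{v}_1-\mathbf{v}_2)$, and $\mathbf{v}_1'=\mathbf{v}_1-\mu_{ji}(1+\al_{ij})v_\sigma\sh$.

The friction coefficients $\gamma_i>0$ are smooth functions of the local densities $n_l$. The contact values $\chi_{ij}(\mathbf{r},\mathbf{r}')=\chi_{ji}(\mathbf{r}',\mathbf{r})>0$ are smooth functionals of the densities. We only need their linear response to a modulation $\delta n_l=n_l\nu_le^{\imath kx}$ of a uniform state, which has the standard form \cite{GDH07,GKG20}
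\beq
\label{chi}
\delta\ln\chi_{ij}(\mathbf{r},\mathbf{r}')=e^{\imath kx}\sum_l\mathcal{H}_{ijl}(k,\sh)\nu_l,\qquad
\mathcal{H}_{ijl}=H_{ijl}+\frac{\imath}{2}k\sigma_{ij}\widehat{\sigma}_x\left(H_{ijl}+I_{ijl}\right)+o(k),
\eeq
uniformly in $\sh$. The symmetry of $\chi_{ij}$ implies $I_{ijl}=-I_{jil}$. Here and below,
\beq
H_{ijl}=n_l\frac{\partial\ln\chi_{ij}}{\partial n_l},\qquad g_{il}=n_l\frac{\partial\ln\gamma_i}{\partial n_l}.
\eeq
Specific forms of $\gamma_i$ and $\chi_{ij}$ are not required until Sec.\ \ref{sec7}.

\subsection{Reduced form of the collision operator}

Let $u_i=\sqrt{\Tex/m_i}$. The stopping length of species $i$ is $\ell_i=u_i/\gamma_i$ and its free diffusion coefficient is $D_i^0=u_i\ell_i$. The strength of the collisions and of the excluded volume are measured by
\beq
\ep_{ij}=n_j\sigma_{ij}^{d-1}\chi_{ij}\ell_i,\qquad \xi_{ij}=n_j\sigma_{ij}^d\chi_{ij}.
\eeq
We write $f_i=n_iu_i^{-d}M(\cc)F_i$, where $n_i$ is now the density of the uniform state, $\cc=\mathbf{v}/u_i$, and $M=(2\pi)^{-d/2}e^{-c^2/2}$. This is a change of variables and involves no approximation. Averages with $M$ are denoted by $\av{\cdots}$, and $\|F\|^2=\av{|F|^2}$. With $\partial\equiv\partial/\partial\cc$, the gas contributes $-\gamma_i\N F_i$ to $\partial_tF_i$, where
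\beq
\N=-\partial^2+\cc\cdot\partial,\qquad \av{h\N F}=\av{\partial h\cdot\partial F}.
\eeq
In a uniform state, collisions with species $j$ contribute $\gamma_i\ep_{ij}Q_{ij}[F_i,F_j]$, where $Q_{ij}=\int\dd\sh\,Q_{ij}^{\sigma}$ and
\beq
\label{Q}
\av{hQ_{ij}^\sigma[F,G]}=\frac1a\int\dd\cc\,\dd\cc_*M(\cc)M(\cc_*)\Theta(w_\sigma)w_\sigma F(\cc)G(\cc_*)\big[h(\cc')-h(\cc)\big].
\eeq
Here $a=\sqrt{\mu_{ji}}$, $b=\sqrt{\mu_{ij}}$, $\ww=a\cc-b\cc_*$, $w_\sigma=\ww\cdot\sh$, and $\cc'=\cc-a(1+\al_{ij})w_\sigma\sh$. We also define $Q_{ij}^x=\int\dd\sh\,\widehat{\sigma}_xQ_{ij}^\sigma$. Taking $h=c_x$ gives momentum conservation,
\beq
\label{mom1}
\av{c_xQ_{ij}[F,G]}=-\av{c_xQ_{ji}[G,F]},
\eeq
and, for isotropic $F$ and $G$,
\beq
\label{mom2}
\av{c_xQ^x_{ij}[F,G]}=-\frac{\Omega_d}{2d}(1+\al_{ij})\Big(\mu_{ji}\av{c_x^2F}\av{G}+\mu_{ij}\av{F}\av{c_x^2G}\Big).
\eeq

Let $L^2$ be the space with norm $\|F\|$, and $\V$ the space of functions with $\|F\|+\|\partial F\|<\infty$. Let $\V_0$ be its subspace of zero average, with the norm $\|\partial F\|\geq\|F\|$. Primes denote dual spaces, and all kinetic equations are understood in the weak sense, with test functions in $\V$. The Hermite expansion shows that $\N$ is an isometry from $\V_0$ onto $\V_0'$, that multiplication by $c_x$ is bounded from $\V$ to $L^2$, and that the embedding $\V\subset L^2$ is compact.

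In Appendix \ref{appA} it is proved that, for all masses and coefficients of restitution,
\beq
\label{bound}
\int\dd\sh\,\big|\av{hQ_{ij}^\sigma[F,G]}\big|\leq C_d\,\|\partial h\|\,\|F\|\,\|G\|,\qquad C_d=\Omega_d\sqrt{12/d}.
\eeq
It is also shown there that $Q_{ij}$ and $Q_{ij}^x$, as bilinear maps from $\V\times\V$ to $\V'$, are continuous in norm with respect to $(a,\al_{ij})\in(0,1]^2$.

\section{Homogeneous steady states}
\label{sec3}

In a homogeneous steady state $F_i=\Phi_i(\cc)$, with
\beq
\label{hss}
\N\Phi_i=\sum_j\ep_{ij}Q_{ij}[\Phi_i,\Phi_j],\qquad\av{\Phi_i}=1.
\eeq
Uniform perturbations that leave the densities unchanged are governed by the operator
\beq
(\LL X)_i=\N X_i-\sum_j\ep_{ij}\big(Q_{ij}[X_i,\Phi_j]+Q_{ij}[\Phi_i,X_j]\big).
\eeq
We call the HSS \emph{regular} if the $\Phi_i\in\V$ are positive and isotropic and $\LL$ is invertible from $\V_0^s$ onto its dual.

A regular HSS exists, for arbitrary masses and inelasticities, whenever
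\beq
\label{q}
q\equiv C_d\max_i\sum_j\ep_{ij}\leq\frac13.
\eeq
To see this, consider the map $\Phi_i\mapsto1+\sum_j\ep_{ij}\N^{-1}Q_{ij}[\Phi_i,\Phi_j]$ on the set $\av{\Phi_i}=1$, $\max_i\|\partial\Phi_i\|\leq1/2$. There $\|\Phi_i\|\leq\sqrt5/2$. By Eq.\ \eqref{bound} the image has radius at most $5q/4<1/2$, and the Lipschitz constant is at most $\sqrt5q<1$. Hence there is a unique fixed point in this set, and uniqueness makes it isotropic. The same estimate gives
\beq
\label{neumann}
\LL^{-1}=\sum_{m\geq0}\mathcal{T}^m\N^{-1},\qquad \mathcal{T}=1-\N^{-1}\LL,\qquad\|\mathcal{T}\|\leq\sqrt5q.
\eeq
Positivity is proved in Appendix \ref{appB}.

That Appendix also establishes a persistence property. \emph{Suppose that the $\ep_{ij}$ are bounded and the maps $\ep_{ij}Q_{ij}$ converge in norm to maps of the same form for which Eq.\ \eqref{hss} has a regular solution. Then a regular HSS exists close enough to the limit, and it converges in $\V^s$ to that solution.}

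As a first application, a regular HSS exists for arbitrary $\ep_{ij}$ if all the $\al_{ij}$ are close enough to 1. Indeed, $\Phi_i=1$ for elastic collisions. The linearized elastic collision operator is nonpositive \cite{CC70}, so that $\sum_in_i\gamma_i\av{X_i(\LL X)_i}\geq\sum_in_i\gamma_i\|\partial X_i\|^2$ and $\LL$ is invertible.

\section{Long-wavelength solution of the Enskog equation}
\label{sec4}

We now perturb a regular HSS by setting $F_i=\Phi_i+e^{\lambda t+\imath kx}X_i(\cc)$. The relative density amplitudes are $\nu_i=\av{X_i}$. To linear order, Eq.\ \eqref{enskog} becomes
\begin{align}
\label{lin}
&\Big(\frac{\lambda}{\gamma_i}+\imath k\ell_ic_x+\N\Big)X_i+\sum_lg_{il}\nu_l\,\N\Phi_i\nonumber\\
&\qquad=\sum_j\ep_{ij}\int\dd\sh\,\Big\{Q_{ij}^\sigma[X_i,\Phi_j]+e^{\imath k\sigma_{ij}\widehat{\sigma}_x}Q_{ij}^\sigma[\Phi_i,X_j]
+\sum_l\mathcal{H}_{ijl}\nu_lQ_{ij}^\sigma[\Phi_i,\Phi_j]\Big\}.
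\end{align}
The average of this equation is the mass balance
\beq
\label{mass}
\lambda\nu_i=-\imath ku_i\av{c_xX_i}.
\eeq
The rest of Eq.\ \eqref{lin}, obtained with test functions in $\V_0$, is a linear equation for $X_i-\nu_i\Phi_i\in\V_0$ at given $\nu_l$. By Eq.\ \eqref{bound}, its operator differs from $\LL$ by $O(|\lambda|+|k|)$ in norm. For small $k$ and $|\lambda|\leq\lambda_0$, with $\lambda_0$ small, it therefore has a unique solution. This solution is analytic in $\lambda$ and differentiable in $k$ at $k=0$, uniformly in $\lambda$. At $\lambda=0$ we write it as
\beq
X_i=\sum_l\nu_l\left[X_{il}-\imath k\ell_iZ_{il}+o(k)\right].
\eeq

\subsection{Zeroth and first orders}

At zeroth order, Eqs.\ \eqref{hss} and \eqref{lin} give
\beq
\label{S}
X_{il}=\delta_{il}\Phi_i+S_{il},\qquad
(\LL S_{\cdot l})_i=\sum_j\ep_{ij}\left(\delta_{jl}+H_{ijl}-g_{il}\right)Q_{ij}[\Phi_i,\Phi_j].
\eeq
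Differentiating Eq.\ \eqref{hss} shows that $S_{il}=n_l\partial\Phi_i/\partial n_l$. Only derivatives along the family of steady states appear. In particular, the choice between the two roots of a quadratic equation made in Appendix A of Ref.\ \cite{GKG20} is not needed.

At first order, using $\ep_{ij}\ell_j/\ell_i=(n_j/n_i)\ep_{ji}$ and $\ep_{ij}\sigma_{ij}/\ell_i=\xi_{ij}$, one finds
\beq
\label{Z}
\N Z_{il}-\sum_j\Big(\ep_{ij}Q_{ij}[Z_{il},\Phi_j]+\frac{n_j}{n_i}\ep_{ji}Q_{ij}[\Phi_i,Z_{jl}]\Big)
=c_xX_{il}-\sum_j\xi_{ij}Q_{ij}^x\Big[\Phi_i,X_{jl}+\frac{H_{ijl}+I_{ijl}}{2}\Phi_j\Big].
\eeq

\subsection{Diffusion matrix}

The particle flux of species $i$ in the frame of the gas is $-n_i\sum_l\mathsf{D}_{il}\nabla\ln n_l$, with
\beq
\label{D}
\mathsf{D}_{il}=D_i^0B_{il},\qquad B_{il}=\av{c_xZ_{il}}.
\eeq
In the Navier--Stokes description of Ref.\ \cite{GKG20} this flux is $n_i\mathbf{U}+\mathbf{j}_i/m_i$, with the temperature and the flow velocity $\mathbf{U}$ eliminated through the steady energy and momentum balances. Thus $\mathsf{D}$ combines the mutual, thermal, and velocity diffusion coefficients. Under the condition \eqref{q}, the iteration of Sec.\ \ref{sec3} and the series \eqref{neumann} determine $\Phi_i$, $S_{il}$, $Z_{il}$, and hence $\mathsf{D}$, with geometric convergence.

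At $k=0$ the solution $X_i$ is isotropic for every $|\lambda|\leq\lambda_0$, so that $\av{c_xX_i}=0$. Equation \eqref{mass} therefore reads $[\lambda+k^2\mathsf{D}(k,\lambda)]\nu=0$, where $\mathsf{D}(k,\lambda)$ is bounded, analytic in $\lambda$, and tends to $\mathsf{D}$ as $(k,\lambda)\to0$. Every root of the determinant is then $O(k^2)$. Setting $\lambda=-k^2z$ and applying Hurwitz's theorem to $\det[z-\mathsf{D}(k,-k^2z)]$, we obtain the following.

\medskip
\noindent\textbf{Result 1.} \emph{For a regular HSS and small $k\neq0$, the eigenvalues of Eq.\ \eqref{lin} with $|\lambda|\leq\lambda_0$ are $\lambda_m=-k^2[D_m+o(1)]$, where $D_1,\ldots,D_s$ are the eigenvalues of $\mathsf{D}$. If one of the $D_m$ is negative, the linearized Enskog equation has an exponentially growing solution for every sufficiently small $k\neq0$.}

\subsection{Sum rule}

Let $\theta_i=\av{c_x^2\Phi_i}=T_i/\Tex$. The pressure of the HSS is \cite{GDH07,GKG20}
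\beq
\label{p}
\frac{p}{\Tex}=\sum_in_i\theta_i+\frac{\Omega_d}{2d}\sum_{i,j}n_i\xi_{ij}(1+\al_{ij})\mu_{ji}\theta_i.
\eeq
Multiply Eq.\ \eqref{Z} by $n_ic_x$, average, and sum over $i$. On the left, $\av{c_x\N Z}=\av{c_xZ}$ and the collision terms cancel by Eq.\ \eqref{mom1}. On the right we use Eq.\ \eqref{mom2} and symmetrize in $i,j$. Since $n_i\xi_{ij}$ is symmetric, $I_{ijl}$ drops out, and what remains is the derivative of Eq.\ \eqref{p}:
\beq
\label{sum}
\sum_in_iB_{il}=\frac{n_l}{\Tex}\frac{\partial p}{\partial n_l}.
\eeq

\section{Diffusion coefficients for disparate sizes}
\label{sec5}

\subsection{Definition of the limit}

Let $s=2$, with species 1 the larger one. We fix the $\al_{ij}$ and write $\al=\al_{12}$ and $\ab=(1+\al)/2$. Consider a sequence of suspensions along which
\beq
\label{lim1}
\frac{\sigma_2}{\sigma_1}\to0,\qquad\frac{\ell_1}{\ell_2}\to0,\qquad\frac{n_2}{n_1}\to y,\qquad\ep_{21}\to\ep,\qquad\mu_{12}\to\mu,
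\eeq
and the volume fraction tends to $\phi$. Here $0<y,\ep<\infty$, $0<\mu\leq1$, and $0\leq\phi<1$. The small grains occupy no volume in this limit. Accordingly, with $\omega=\phi/(1-\phi)$, we assume that $\chi_{ij}$, $H_{ijl}$, and $g_{il}$ have finite limits and that
\beq
\label{lim2}
\chi_{12}\to1+\omega,\quad H_{121}\to\omega,\quad H_{ij2}\to0,\quad\xi_{21}(H_{21l}+I_{21l})\to0,\quad g_{22}\to0,\quad g_{21}\to g.
\eeq
These conditions are verified in Sec.\ \ref{sec7} for the model of Ref.\ \cite{GKG20}. They imply
\beq
\ep_{11},\ \ep_{12},\ \ep_{22},\ \xi_{22}\to0,\qquad\frac{\Omega_d}{d}\xi_{21}\to\omega,\qquad
\frac{\partial\ln\ep_{21}}{\partial\ln n_1}\to\kappa\equiv1+\omega-g.
\eeq
The products $\xi_{1j}(H_{1jl}+I_{1jl})$ stay bounded, by the antisymmetry of $I_{ijl}$.

The limit is expressed through the linear operators
\beq
KF=Q_{21}[F,1],\qquad K^xF=Q_{21}^x[F,1],\qquad\A=\N-\ep K,
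\eeq
evaluated at $a=\sqrt\mu$. In Appendix \ref{appB} it is shown that, for every $\ep$, the operator $\A$ is invertible on $\V_0$ and has a positive null vector. Hence the equations
\beq
\label{three}
\A\Phi=0,\qquad\A S=\ep K\Phi,\qquad\A^\dagger\Psi=c_x
\eeq
have unique solutions in $\V$ with $\av{\Phi}=1$ and $\av{S}=\av{\Psi}=0$. By symmetry, $\Phi$ and $S=\ep\,\partial\Phi/\partial\ep$ are isotropic and $\Psi=c_x\tau(c)$. The function $\tau$ is the reduced time over which a small grain of speed $c$ retains its velocity. We set
\beq
\theta=\av{c_x^2\Phi},\qquad\theta'=\av{c_x^2S},\qquad\theta_r=\mu\theta+1-\mu.
\eeq

\subsection{Limit of the diffusion matrix}

Since the bound \eqref{bound} is uniform in the masses, all the maps $\ep_{ij}Q_{ij}$ tend to zero except $\ep_{21}Q_{21}$, which converges in norm. The limit of Eq.\ \eqref{hss} has the solution $(\Phi_1,\Phi_2)=(1,\Phi)$. It is regular, because $\LL$ is triangular with diagonal entries $\N$ and $\A$. By persistence, the suspensions of the sequence eventually have a regular HSS converging to $(1,\Phi)$. Equation \eqref{S} then gives
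\beq
X_{11}\to1,\qquad X_{12}\to0,\qquad X_{21}\to\kappa S,\qquad X_{22}\to\Phi.
\eeq

Equation \eqref{Z} with $i=1$ yields $\|\partial Z_{1l}\|\leq C(1+\|\partial Z_{2l}\|)$, with $C$ constant along the sequence. With $i=2$, the invertibility of $\A$ yields $\|\partial Z_{2l}\|\leq C+o(1)\|\partial Z_{1l}\|$, since the coupling coefficient is $(n_1/n_2)\ep_{12}$. Both functions are thus bounded, and we can pass to the limit in the equation for $i=2$:
\beq
\label{Zlim}
\A Z_{22}=c_x\Phi,\qquad\A Z_{21}=\kappa c_xS-\frac{d\,\omega}{\Omega_d}K^x\Phi.
\eeq
The limiting second row of the matrix $B$ is therefore
\beq
\label{B2}
B_{22}=\av{\Psi c_x\Phi},\qquad B_{21}=\kappa\av{\Psi c_xS}-\frac{d\,\omega}{\Omega_d}\av{\Psi K^x\Phi}.
\eeq
It is proved in Appendix \ref{appB} that $B_{22}>0$. The first row follows from Eqs.\ \eqref{p} and \eqref{sum}:
\beq
B_{11}+yB_{21}=\Pi+yP',\qquad B_{12}+yB_{22}=yP,
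\eeq
where
\beq
\Pi=1+2^{d-2}(1+\al_{11})\phi\chi_{11}(2+H_{111}),
\eeq
\beq
P=\theta+\ab\omega\theta_r,\qquad P'=\kappa\theta'(1+\ab\omega\mu)+\ab\omega(1+\omega)\theta_r.
\eeq
The quantity $\Pi$ is the reduced inverse compressibility of the large grains alone. It satisfies $\Pi\geq1$ when $\chi_{11}$ increases with density. Consequently $\det B\to B_{22}(\Pi-y\Lambda)$, with
\beq
\label{Lambda}
\Lambda=P\,\frac{B_{21}}{B_{22}}-P'.
\eeq
Note that $\Lambda$ does not depend on $y$, $\al_{11}$, or $\al_{22}$. Finally, $D_1^0/D_2^0=(\ell_1/\ell_2)\sqrt{m_2/m_1}\to0$. The trace and determinant of $\mathsf{D}$ then give the following.

\medskip
\noindent\textbf{Result 2.} \emph{Far enough along any sequence satisfying Eqs.\ \eqref{lim1} and \eqref{lim2}, the suspension has a regular HSS whose diffusion matrix has real eigenvalues $D_\pm$, with
\beq
\label{main}
\frac{D_+}{D_2^0}\to B_{22}>0,\qquad\frac{D_-}{D_1^0}\to\Pi-y\Lambda.
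\eeq
If $y\Lambda>\Pi$, this HSS is eventually linearly unstable. If $y\Lambda<\Pi$, both diffusive modes are eventually damped at small $k$.}

\section{Leading Sonine approximation and exact sign of $\Lambda$}
\label{sec6}

At low density ($\omega=0$), Eq.\ \eqref{Lambda} reduces to $\Lambda=\kappa\Lambda_0$, where
\beq
\label{L0}
\Lambda_0=\av{c_x^2\Phi}\frac{\av{c_x^2\tau S}}{\av{c_x^2\tau\Phi}}-\av{c_x^2S}.
\eeq
Up to a positive factor, $\Lambda_0$ is the covariance of $\tau$ and $S/\Phi$ with the weight $c_x^2\Phi M$. It vanishes if $\tau$ does not depend on the speed.

\subsection{Leading Sonine approximation}

The closure used for diffusion in Refs.\ \cite{GKG20,GG22} replaces $M\Phi_i$ by a Maxwellian, takes $Z_{il}\propto c_x\Phi_i$, and keeps the energy and momentum moments of the equations. It respects the sum rule, so that Eq.\ \eqref{Lambda} still applies. The energy moment of $\A\Phi=0$ becomes
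\beq
1-\theta=\frac{4\Omega_d}{d\sqrt{2\pi}}\,\ep\,\ab\sqrt{\mu\theta_r}\,(\theta-\ab\theta_r).
\eeq
This forces $\ab\theta_r\leq\theta\leq1$. In that range the right-hand side increases with $\theta$, so that $\theta'\leq0$. The momentum moments of Eqs.\ \eqref{Zlim}, together with Eq.\ \eqref{mom2}, give $B_{21}/B_{22}=(\kappa\theta'+\ab\omega\theta_r)/\theta$. Substituting in Eq.\ \eqref{Lambda},
\beq
\label{sonine}
\Lambda^\text{Sonine}=\frac{\ab\omega}{\theta}\Big[\kappa(1-\mu)\theta'-\omega\theta_r(\theta-\ab\theta_r)\Big]\leq0\qquad(\kappa\geq0).
\eeq
In the limit \eqref{lim1} this approximation thus predicts $D_-/D_1^0\geq\Pi$ at every composition.

\subsection{Strong drag and arbitrary inelasticity}

For small $\ep$, Eqs.\ \eqref{three} are solved by convergent power series. The calculation in Appendix \ref{appC} gives, for all $0<\al<1$, $0<\mu\leq1$, and $d\geq2$,
\beq
\label{small}
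\Lambda_0=\frac{\Omega_d^2}{6\pi d^2}(1+\al)(1-\al^2)\mu^2(1+\vartheta)\,\ep^2+O(\ep^3),\qquad|\vartheta|\leq\frac13.
\eeq
The number $\vartheta$ is independent of $\ep$ and is given by the series \eqref{vartheta}. Hence $\Lambda_0>0$ for small $\ep$.

\subsection{Arbitrary drag and density at weak inelasticity}

Let $\mu=1$, that is, $m_1/m_2\to\infty$. For isotropic functions write $\E[F]=\av{c_x^2F}$. This is the Gaussian average in $d+2$ dimensions. Let $A_d=\pi^{(d-1)/2}/\Gamma[(d+3)/2]$. Appendix \ref{appC} shows that
\beq
\label{elastic}
\lim_{\al\to1}\frac{\Lambda}{1-\al^2}=\kappa(1+\omega)\Lambda_1(\ep)
+\frac34\,\omega(1+\omega)\left(1-\frac{\E[\tau_0c^2]}{(d+2)\E[\tau_0]}\right)-\frac{\omega^2}{4},
\eeq
where
\beq
\label{L1}
\Lambda_1(\ep)=\frac{A_d\ep}{6}\left(\E[c^3]-\frac{\E[\tau_0c^3]}{\E[\tau_0]}\right)
\eeq
and $\tau_0$ is the elastic value of $\tau$. It obeys
\beq
\label{tau}
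-\tau_0''-\Big(\frac{d+1}{c}-c\Big)\tau_0'+(1+2A_d\ep c)\tau_0=1.
\eeq
It is also proved there that $\tau_0$ is nonnegative, nonincreasing, and not constant. Chebyshev's inequality then gives $\E[\tau_0c^m]<\E[\tau_0]\E[c^m]$ for $m>0$. Therefore $\Lambda_1(\ep)>0$ for every $\ep>0$ and, since $\E[c^2]=d+2$,
\beq
\label{lower}
\lim_{\al\to1}\frac{\Lambda}{1-\al^2}\geq\kappa(1+\omega)\Lambda_1(\ep)-\frac{\omega^2}{4}.
\eeq
The leading Sonine result \eqref{sonine} contains only the last, stabilizing term. The first term is unbounded at weak drag, because (Appendix \ref{appC})
\beq
\label{large}
\lim_{\ep\to\infty}\frac{\Lambda_1(\ep)}{\ep}=\frac{A_d}{6}\left(\E[c^3]-\frac{\E[c^2]}{\E[c^{-1}]}\right)>0.
\eeq
For $d=3$ this limit equals $\sqrt{2\pi}(64-15\pi)/48\simeq0.88$.

\section{Some unstable systems}
\label{sec7}

We now take $d=3$ and the constitutive choices of Refs.\ \cite{GKG20,GG22}. With $M_k=\sum_jn_j\sigma_j^k$, their drag law can be written as
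\beq
\label{drag}
\gamma_i=\frac{3\pi\eta_g\sigma_i^2}{m_i}\frac{M_2}{M_3}R(\phi),\qquad
R(\phi)=\frac{10\phi}{1-\phi}+(1-\phi)^3\big(1+1.5\sqrt\phi\big),
\eeq
where $\eta_g$ is the gas viscosity. Their contact values are \cite{B70}
\beq
\label{bmcsl}
\chi_{ij}=\frac{1}{1-\phi}+\frac{3\phi z_{ij}}{2(1-\phi)^2}+\frac{\phi^2z_{ij}^2}{2(1-\phi)^3},\qquad
z_{ij}=\frac{\sigma_i\sigma_jM_2}{\sigma_{ij}M_3}.
\eeq
The $I_{ijl}$ are fixed by consistency with equilibrium thermodynamics \cite{GDH07,G11}:
\beq
\label{thermo}
\frac{\Omega_d}{d}\sum_j\xi_{ij}\Big(\delta_{jl}+\frac{H_{ijl}+I_{ijl}}{2}\Big)=n_l\frac{\partial\widehat{\mu}_i}{\partial n_l},
\eeq
where $\widehat{\mu}_i$ is the excess chemical potential of the hard-sphere mixture divided by the temperature.

Let $\sigma_1/\sigma_2\to\infty$ at fixed $\phi>0$ and fixed $n_2/n_1=y$. The mass ratio is either fixed ($\mu<1$) or equal to $(\sigma_1/\sigma_2)^3$, as for grains of one material ($\mu=1$). In both cases $\ell_1/\ell_2=\sqrt{m_1/m_2}\,(\sigma_2/\sigma_1)^2\to0$. Since $\ep_{21}\propto\sqrt{\Tex}/\eta_g$, we can keep $\ep_{21}=\ep$ by adjusting the reduced bath temperature of Ref.\ \cite{GKG20}. Thus Eq.\ \eqref{lim1} holds.

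To check Eq.\ \eqref{lim2}, note that $z_{11}\to1$, that $z_{12},z_{22}\to0$, and that the logarithmic derivatives of $M_2/M_3$ with respect to the densities tend to zero. This gives the stated limits of $\chi_{12}$, $H_{ijl}$, and $g_{il}$, with $g=\phi R'(\phi)/R(\phi)$. Also $\widehat{\mu}_2=-\ln(1-\phi)$ plus terms that carry positive powers of $\sigma_2/\sigma_1$, so that $n_l\partial\widehat{\mu}_2/\partial n_l\to\omega\delta_{l1}$. Equation \eqref{thermo} with $i=2$ then gives $\xi_{21}(H_{21l}+I_{21l})\to0$. Finally,
\beq
\kappa=-\phi\frac{\dd}{\dd\phi}\ln\frac{(1-\phi)R(\phi)}{\phi},\qquad
\frac{(1-\phi)R(\phi)}{\phi}=10+(1-\phi)^4\Big(\frac1\phi+\frac{1.5}{\sqrt\phi}\Big).
\eeq
The last function has a negative derivative. Hence $\kappa>0$ at all densities, and $\kappa\to1$ as $\phi\to0$.

The coefficient $\Lambda$ depends on $\phi$ only through $\omega$ and $\kappa$, and it does so continuously. Combining Result 2 with Eqs.\ \eqref{small}, \eqref{lower}, and \eqref{large}, we reach the main conclusion.

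\medskip
\noindent\textbf{Result 3.} \emph{In the model \eqref{drag}--\eqref{thermo}, $\Lambda>0$ in each of the following cases, with the parameters chosen in the order listed:
\begin{enumerate}
\item[(i)] any $\al<1$, any $\mu$, $\ep$ small enough, and $\phi$ small enough;
\item[(ii)] $\mu=1$, any $\ep>0$, $\phi$ small enough, and $\al<1$ close enough to 1;
\item[(iii)] $\mu=1$, any $\phi$, $\ep$ large enough, and $\al<1$ close enough to 1.
\end{enumerate}
In each case, for any $\al_{11}$ and $\al_{22}$, any $n_2/n_1>\Pi/\Lambda$, and all sufficiently large finite $\sigma_1/\sigma_2$, the Enskog equation has a regular HSS that is linearly unstable for all sufficiently small $k\neq0$.}
\medskip

For example, Eq.\ \eqref{small} gives the threshold of a dilute suspension of spheres at leading order in $\ep$:
\beq
\left(\frac{n_2}{n_1}\right)_\text{c}\simeq\frac{27}{8\pi(1+\al)(1-\al^2)\mu^2(1+\vartheta)\,\ep^2},\qquad
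\ep=\frac{n_1\sigma_{12}^2}{\gamma_2}\sqrt{\frac{\Tex}{m_2}}.
\eeq
In all three cases, the error of the leading Sonine approximation in the limit of $D_-/D_1^0$ is at least $y\Lambda$. It grows without bound with $y$, and beyond the threshold the approximation has the wrong sign.

The instability is not tied to the drag law \eqref{drag}. For Stokes drag, $\gamma_i=3\pi\eta_g\sigma_i/m_i$, one has $\kappa=1+\omega$, and Result 3 holds provided that $m_1/m_2=o[(\sigma_1/\sigma_2)^2]$.

\section{Discussion}
\label{sec8}

We have obtained the long-wavelength mass transport of a multicomponent granular suspension directly from the Enskog equation. The diffusion matrix \eqref{D} involves neither a Maxwellian reference state nor a Sonine truncation. For disparate sizes its smaller eigenvalue is given by Eq.\ \eqref{main}, and this eigenvalue can be negative. A uniformly driven suspension can therefore start to segregate with no gravity, walls, or imposed gradients.

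Equation \eqref{L0} suggests the following picture. A local excess of large grains depletes the fast small grains through inelastic collisions. Fast grains also lose their direction of motion sooner than slow ones, so they weigh relatively less in the particle flux than in the pressure. Once the flux of small grains has stopped, their pressure is lower in the cooled region, as in thermal transpiration. The pressure difference pushes more large grains into that region. This force is proportional to $n_2$, while the opposing pressure of the large grains is proportional to $n_1$, which explains the form of the threshold.

The picture also accounts for the earlier findings. The leading Sonine approximation of Refs.\ \cite{GKG20,GG22} assigns one relaxation time to all speeds, which makes $\Lambda_0$ vanish. The tracer calculation of Ref.\ \cite{GG23} goes one order further, but the feedback requires each component to act on the other.

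The results have definite limits. They concern mass transport, and they do not improve the known viscosities or heat flux coefficients. The HSS is the one constructed above; its uniqueness among all distributions has not been proved. Although Result 2 holds for all $\al$, $\ep$, $\mu$, and $\phi$, the sign of $\Lambda$ has been established only in the three regimes of Result 3. We have no estimate of the smallest unstable size ratio, and Stokes drag with grains of equal mass density is not covered. The instability is linear, and its nonlinear development is open. Finally, all the statements refer to the kinetic equation. At fixed $\phi$ the limit \eqref{lim1} makes $\ell_1$ smaller than $\sigma_1$, so that correlations neglected by the Enskog equation may matter in a real suspension. This can be avoided at low density, since Result 2 allows $\phi\to0$ arbitrarily fast. Monte Carlo and molecular dynamics simulations at moderate size ratios would be the natural next step.

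\appendix

\section{Bound on the collision operator}
\label{appA}

We use the Hardy-type inequality
\beq
\label{hardy}
\int_0^\infty t^2U^2e^{-t^2/2}\,\dd t\leq6\int_0^\infty U'^2e^{-t^2/2}\,\dd t,\qquad U(0)=0.
\eeq
To prove it, set $v=Ue^{-t^2/4}$ and $\mathcal{E}=\int_0^\infty(v'^2+t^2v^2/4)\,\dd t$. The integral on the right equals $\mathcal{E}-\frac12\int v^2$. The lowest odd level of the harmonic oscillator gives $\mathcal{E}\geq\frac32\int v^2$. That integral is therefore at least $\frac23\mathcal{E}\geq\frac16\int t^2v^2$.

In Eq.\ \eqref{Q}, $\ww$ and $\mathbf{W}=b\cc+a\cc_*$ are independent standard Gaussian vectors, and $\cc=a\ww+b\mathbf{W}$. Fix $\mathbf{W}$ and the part $\ww_\perp$ of $\ww$ normal to $\sh$, and let $\cc(t)=a(\ww_\perp+t\sh)+b\mathbf{W}$. Then $\cc=\cc(w_\sigma)$ and $\cc'=\cc(-\al_{ij}w_\sigma)$. Since $\al_{ij}\leq1$,
\beq
\frac{|h(\cc')-h(\cc)|}{a}\leq U_+(w_\sigma)+U_-(w_\sigma),\qquad
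U_\pm(w)=\int_0^w\big|(\sh\cdot\partial h)(\cc(\pm t))\big|\,\dd t.
\eeq
Apply Eq.\ \eqref{hardy} to $U_\pm$ and average over $\mathbf{W}$ and $\ww_\perp$. The mean square of $\Theta(w_\sigma)w_\sigma[h(\cc')-h(\cc)]/a$ is then at most $12\|\sh\cdot\partial h\|^2$. By the Cauchy--Schwarz inequality,
\beq
|\av{hQ_{ij}^\sigma[F,G]}|\leq\sqrt{12}\,\|\sh\cdot\partial h\|\,\|F\|\,\|G\|.
\eeq
Equation \eqref{bound} follows from $\int\dd\sh\,\|\sh\cdot\partial h\|\leq\Omega_d\|\partial h\|/\sqrt d$.

Changing to postcollisional variables in the gain term of Eq.\ \eqref{Q} gives, with $\al=\al_{ij}$,
\beq
\label{strong}
Q_{ij}^\sigma[F,G]=-\frac1a\int\dd\cc_*M(\cc_*)w_\sigma\Big[\Theta(w_\sigma)F(\cc)G(\cc_*)
+\Theta(-w_\sigma)\al^{-2}e^{-(\al^{-2}-1)w_\sigma^2/2}F(\cc'')G(\cc_*'')\Big],
\eeq
where $\cc''=\cc-a(1+\al^{-1})w_\sigma\sh$ and $\cc_*''=\cc_*+b(1+\al^{-1})w_\sigma\sh$. For polynomials $F$ and $G$, dominated convergence shows that $Q_{ij}[F,G]$ and $Q_{ij}^x[F,G]$ are continuous in $L^2$ as functions of $(a,\al)\in(0,1]^2$. The unit ball of $\V$ is precompact in $L^2$, so it is approximated uniformly by finitely many polynomials. Together with Eq.\ \eqref{bound}, this proves the continuity in norm stated in Sec.\ \ref{sec2}.

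\section{Some technical details on the steady states}
\label{appB}

\subsection{The linear problem}

Let $G_j\geq0$ belong to $L^2$, let $\ep_j\geq0$, and set $\A=\N-\sum_j\ep_jQ_{ij}[\,\cdot\,,G_j]$. We show that \emph{$\A$ is invertible from $\V_0$ onto $\V_0'$ and its null space in $\V$ is spanned by an almost everywhere positive function.} The argument uses Kato's inequality \cite{K72}.

By Eq.\ \eqref{Q},
\beq
\av{h\A X}=\av{\partial h\cdot\partial X}-\int\dd\pi(\cc,\cc')\,X(\cc)\big[h(\cc')-h(\cc)\big].
\eeq
Here $\pi$ is a positive measure with first marginal $\overline{\nu}(\cc)M(\cc)\dd\cc$, and the collision frequency $\overline{\nu}$ grows at most linearly. Let $X\in\V$ be real with $\A X=0$. Take the test function $hX/\sqrt{X^2+\eta^2}$, where $0\leq h\leq1$ is smooth with bounded gradient. We drop the nonnegative term containing $h|\partial X|^2$, bound the gain term by $|X(\cc)|h(\cc')$, and let $\eta\to0$. The result is $\av{h\A|X|}\leq0$. The same holds for $1-h$, and the two quantities add up to zero. Hence $\A|X|=0$.

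The positive and negative parts $X^\pm=(|X|\pm X)/2$ are then null vectors too, and $(\N+\overline{\nu})X^\pm\geq0$. We now use the weak Harnack inequality (Ref.\ \cite{GT}, Theorem 8.18). For a nonnegative weak supersolution of a uniformly elliptic equation with bounded coefficients, it bounds the integral over a ball by a constant times the essential infimum over the concentric ball of half the radius. Thus each of $X^\pm$ is either zero or positive almost everywhere. A nonzero null vector therefore has a strict sign and cannot lie in $\V_0$.

By Eq.\ \eqref{bound} and the compact embedding, $\N^{-1}\A-1$ is compact on $\V_0$. The Fredholm alternative gives the invertibility of $\A$. The normalized null vector is $1-X_0$, where $X_0\in\V_0$ solves $\A X_0=\A1$.

\subsection{Positivity and persistence}

Consider the auxiliary equation
\beq
\label{aux}
\N\Phi_i=\sum_j\ep_{ij}Q_{ij}[\Phi_i,\Phi_j^+],\qquad\av{\Phi_i}=1.
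\eeq
By the preceding subsection, any solution in $\V^s$ is positive, and hence it solves Eq.\ \eqref{hss}. Taking the positive part does not increase norms or distances in $L^2$. Under the condition \eqref{q}, the contraction argument of Sec.\ \ref{sec3} thus applies to Eq.\ \eqref{aux} unchanged. Its fixed point coincides with the one found there, which is therefore positive.

For persistence, let $\Phi^0$ be the regular solution of the limit problem and write $\Phi=\Phi^0+\psi$ with $\psi\in\V_0^s$. Since $\Phi^+=\Phi+\Phi^-$, Eq.\ \eqref{aux} becomes
\beq
\label{pers}
(\LL\psi)_i=r_i+\sum_j\ep_{ij}\big(Q_{ij}[\psi_i,\psi_j]+Q_{ij}[\Phi_i,\Phi_j^-]\big).
\eeq
Here $\LL$ is formed with $\Phi^0$ and the current parameters. Close to the limit it has a uniformly bounded inverse, and the residual $r$ tends to zero.

Let $\psi$ lie in a ball of radius $\eta$. The function $\Phi_j^-$ is supported where $|\psi_j|>\Phi_j^0$. Since $\Phi_j^0>0$, the Gaussian measure of this set tends to zero with $\eta$, uniformly over the ball. The squares of the functions in the unit ball of $\V$ are uniformly integrable, by compactness. Hence the map $\psi_j\mapsto\Phi_j^-$, which vanishes at $\psi_j=0$, has a Lipschitz constant from $\V_0$ to $L^2$ that tends to zero with $\eta$. By Eq.\ \eqref{bound}, Eq.\ \eqref{pers} is then a contraction on a small ball, and its solution is $\psi=O(r)$. This solution is isotropic by uniqueness, and the linearized operator about it is invertible by continuity.

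\subsection{Positivity of $B_{22}$}

We return to the operator $\A=\N-\ep K$ of Sec.\ \ref{sec5}. The adjoint $K^\dagger$ is bounded from $\V$ to $L^2$, and $K^\dagger h$ is an integral of $h(\cc')-h(\cc)$ with a positive weight. Let $T_L(z)$ be $z$ truncated to $[-L,L]$, and let $U_L$ be a primitive of $T_L$. Test $\A^\dagger\Psi=c_x$ with $\min(\Phi,m)T_L(\Psi)$ and let $m\to\infty$. Monotone and dominated convergence give
\beq
\av{\partial\Phi\cdot\partial U_L(\Psi)}+\av{\Phi T_L'(\Psi)|\partial\Psi|^2}=\av{\Phi T_L(\Psi)(c_x+\ep K^\dagger\Psi)}.
\eeq
Because $\A\Phi=0$, the first term equals $\ep\av{\Phi K^\dagger U_L(\Psi)}$. By the convexity of $U_L$, this is at least $\ep\av{\Phi T_L(\Psi)K^\dagger\Psi}$. Letting $L\to\infty$, we get
\beq
B_{22}=\av{\Phi\Psi c_x}\geq\av{\Phi|\partial\Psi|^2}>0.
\eeq

\section{Evaluation of the coefficient $\Lambda$}
\label{appC}

In this Appendix $\beta=1-\al^2$. We use the angular integrals
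\beq
\int\dd\sh\,\Theta(w_\sigma)\big\{w_\sigma,\ w_\sigma^3,\ w_\sigma^2\sh\big\}=A_d\Big\{\frac{d+1}{2}w,\ w^3,\ w\ww\Big\}.
\eeq

\subsection{Small $\ep$}

The Neumann series for Eqs.\ \eqref{three} give $\Phi=1+\ep\Phi^{(1)}$, $S=\ep\Phi^{(1)}$, and $\Psi=c_x+\ep\Psi^{(1)}$, with errors $O(\ep^2)$ in $\V$. Here $\Phi^{(1)}=\N^{-1}K1$ and $\Psi^{(1)}=\N^{-1}K^\dagger c_x$. Let $\overline{\tau}=B_{22}/\theta=1+\ep\av{c_x\Psi^{(1)}}+O(\ep^2)$. Equation \eqref{L0} reads $\Lambda_0=\av{c_xS(\Psi-\overline{\tau}c_x)}/\overline{\tau}$, so that
\beq
\label{c1}
\Lambda_0=\ep^2\big\langle c_x\Phi^{(1)}\big(\Psi^{(1)}-\av{c_x\Psi^{(1)}}c_x\big)\big\rangle+O(\ep^3).
\eeq

We evaluate this with the complete Sonine expansion. Let $L_n=L_n^{(d/2-1)}(c^2/2)$ and $V_n=c_xL_n^{(d/2)}(c^2/2)$, in terms of Laguerre polynomials. Then
\beq
\N L_n=2nL_n,\qquad\N V_n=(2n+1)V_n,\qquad\av{L_n^2}=\frac{(d/2)_n}{n!},\qquad c_xL_n=V_n-V_{n-1},
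\eeq
where $(x)_n$ is the rising factorial. By Mehler's formula, the average of $h(a\ww+b\mathbf{W})$ over $\mathbf{W}$ is $(a^\N h)(\ww)$. Likewise, the average of $h(a\cc-b\cc_*)$ over $\cc_*$ is $(a^\N h)(\cc)$. Define $e_n$ by $\sqrt{1-z}=\sum_ne_nz^n$. Thus $e_0=1$, $e_1=-1/2$, $e_n<0$ for $n\geq1$, and $\sum_{n\geq1}|e_n|=1$.

Mehler's formula shows that $\av{L_nK1}$ is $a^{2n-1}$ times its value at $a=1$. For $a=1$ we insert the generating function $\sum_nz^nL_n=(1-z)^{-d/2}\exp[-zc^2/(2-2z)]$ in Eq.\ \eqref{Q}. The Gaussian integrals give
\beq
\sum_nz^n\av{L_nK1}\Big|_{a=1}=\frac{\Omega_d}{\sqrt{2\pi}}\sqrt{1-z}\Big(\frac{1}{1-\beta z}-1\Big).
\eeq
Therefore $\Phi^{(1)}=\sum_{n\geq1}\varpi_nL_n$, with
\beq
\varpi_1=\frac{\Omega_d\,\beta a}{d\sqrt{2\pi}},\qquad
\frac{\varpi_n}{\varpi_1}=\mu^{n-1}\frac{(n-1)!}{(d/2+1)_{n-1}}\,t_n,\qquad t_n=\sum_{j=0}^{n-1}\beta^{n-1-j}e_j.
\eeq
One has $|t_n|\leq1$ and $|t_2|=|\beta-\frac12|\leq\frac12$. For $d\geq2$ the ratio of factorials is at most $1/n$. Hence $|\varpi_n|\leq\varpi_1/3$ for all $n\geq2$.

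Next, Eq.\ \eqref{Q} gives $K^\dagger c_x=-(1+\al)A_d\,a^\N(c\,c_x)$. A Gamma integral gives $A_d\av{V_n\,c\,c_x}=2\Omega_de_n/(d\sqrt{2\pi})$. For $n\geq1$, then,
\beq
\av{V_n\Psi^{(1)}}=(1+\al)\frac{2\Omega_d}{d\sqrt{2\pi}}\,\varrho_n,\qquad\varrho_n=\frac{a^{2n+1}|e_n|}{2n+1}.
\eeq
The sequence $\varrho_n$ decreases to zero from $\varrho_1=a^3/6$. The coefficient of $V_n$ in $c_x\Phi^{(1)}$ is $\varpi_n-\varpi_{n+1}$ for $n\geq1$, and the subtraction in Eq.\ \eqref{c1} removes the term $n=0$. Summation by parts gives $\sum_{n\geq1}(\varpi_n-\varpi_{n+1})\varrho_n=\varpi_1\varrho_1(1+\vartheta)$, with
\beq
\label{vartheta}
\vartheta=-\sum_{n\geq2}\frac{\varpi_n}{\varpi_1}\,\frac{\varrho_{n-1}-\varrho_n}{\varrho_1}.
\eeq
The last factors are positive and add up to one, so that $|\vartheta|\leq1/3$. Collecting the constants, with $a^2=\mu$, yields Eq.\ \eqref{small}.

\subsection{Weak inelasticity}

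Let $\mu=1$, so that $\ww=\cc$ and $\theta_r=\theta$. Equation \eqref{Lambda} becomes
\beq
\label{c2}
\Lambda=\kappa(1+\ab\omega)\Lambda_0+\theta\omega\big[(1+\ab\omega)Y-\ab(1+\omega)\big],\qquad
Y=-\frac{d}{\Omega_d}\frac{\av{\Psi K^x\Phi}}{\av{\Psi c_x\Phi}}.
\eeq
At $\al=1$ a collision preserves the speed. For isotropic $F$, Eqs.\ \eqref{Q} and \eqref{strong} then give
\beq
\label{c3}
KF=0,\qquad K^xF=-\frac{\Omega_d}{d}c_xF,\qquad K^\dagger(c_xF)=-2A_d\,c\,c_xF.
\eeq
The last relation leads to Eq.\ \eqref{tau}. By continuity in norm, $\A^{-1}$ converges as $\al\to1$, and $\Psi\to c_x\tau_0$ in $\V$.

Expanding Eq.\ \eqref{strong} with $F=G=1$, we find in $L^2$
\beq
K1=\frac{\beta A_d}{2}\big[(d+1)c-c^3\big]+o(\beta)=-\frac{\beta A_d}{6}\N c^3+o(\beta),
\eeq
\beq
\label{c4}
K^x1=-\frac{\Omega_d}{d}c_x\Big[1+\frac\beta2\Big(1-\frac{3c^2}{2(d+2)}\Big)\Big]+o(\beta).
\eeq
Now $\A(\Phi-1)=\ep K1$ and $\A S=\N\Phi$, and at $\al=1$ the operator $\A$ acts as $\N$ on isotropic functions. Hence both $\Phi-1$ and $S$ equal $-(\beta\ep A_d/6)(c^3-\av{c^3})+o(\beta)$ in $\V$. Substitution in Eq.\ \eqref{L0} gives $\Lambda_0=\beta\Lambda_1(\ep)+o(\beta)$.

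Since $\Phi-1=O(\beta)$ and $K^x$ is continuous in norm, Eq.\ \eqref{c3} gives $K^x(\Phi-1)=-(\Omega_d/d)c_x(\Phi-1)+o(\beta)$ in $\V'$. Adding Eq.\ \eqref{c4},
\beq
Y=1+\beta\left(\frac12-\frac{3\E[\tau_0c^2]}{4(d+2)\E[\tau_0]}\right)+o(\beta).
\eeq
With $\ab=1-\beta/4+O(\beta^2)$ and $\theta\to1$, Eq.\ \eqref{c2} yields Eq.\ \eqref{elastic}.

\subsection{Properties of $\tau_0$}

Regard $\tau_0$ as an isotropic function in $d+2$ dimensions, with $\N$ and $\V$ defined there, and let $z=2A_d\ep$. Equation \eqref{tau} is $(\N+1+zc)\tau_0=1$, which has a unique solution in $\V$. Testing with the negative part of $\tau_0$ shows that $\tau_0\geq0$. Since $c\tau_0\in L^2$, also $\N\tau_0\in L^2$, and so $\partial_x\tau_0\in\V$, where $\partial_x=\partial/\partial c_x$. Differentiation gives
\beq
(\N+2+zc)\,\partial_x\tau_0=-z\frac{c_x}{c}\tau_0.
\eeq
The function $\partial_x\tau_0$ is odd in $c_x$, so that $\Theta(c_x)(\partial_x\tau_0)^+$ belongs to $\V$. Using it as a test function makes the left side a positive definite form and the right side nonpositive. It must therefore vanish. Thus $\tau_0$ is nonincreasing in $c$, and it is not constant because $z>0$.

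For large $z$, let $\mathcal{R}_zF=(\N+1+zc)^{-1}(zcF)$. Testing with $\mathcal{R}_zF$ shows that $\mathcal{R}_z$ does not increase the norm $\E[cF^2]^{1/2}$. If $F$ is smooth with compact support, $v=\mathcal{R}_zF-F$ satisfies $(\N+1+zc)v=-(\N+1)F$, whence $z\E[cv^2]$ is bounded. By density, $\mathcal{R}_zF\to F$ for every $F$ with $\E[cF^2]<\infty$. In particular, $z\tau_0=\mathcal{R}_z(c^{-1})\to c^{-1}$ in this norm. Taking scalar products with $c^{-1}$ and $c^2$ gives $z\E[\tau_0]\to\E[c^{-1}]$ and $z\E[\tau_0c^3]\to\E[c^2]$. This proves the limit \eqref{large}, which is positive by Chebyshev's inequality. For $d=3$ one has $\E[c^{-1}]=4/(3\sqrt{2\pi})$, $\E[c^2]=5$, and $\E[c^3]=32/\sqrt{2\pi}$.

\end{document}
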